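# Slow variation and complementably minimal spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the interpolated Schlumprecht spaces $S_{p,r}(f)$ and their duals are complementably minimal for every slowly varying $f$, and that for regularly varying $f$ the only other minimal examples are $\ell_p$-spaces. For arbitrary $f$ we give a necessary and sufficient condition for complementable minimality, and we show that subpolynomial growth does not imply it.

## 1. Introduction

An infinite-dimensional Banach space $X$ is *minimal* if it embeds into each of its infinite-dimensional closed subspaces, and *complementably minimal* if the copies can be taken complemented in $X$. Apart from $c_0$ and $\ell_p$, the first space with the stronger property was Schlumprecht's space $S(f)$, where $f(x)=\log_2(x+1)$ ([15], [1]). Casazza, Kalton, Kutzarova and Mastyło [4] defined spaces $S_{p,r}(f)$, $1\le p<r\le\infty$, for $f$ in a large class $\mathcal G$. These are super-reflexive when $1<p<r<\infty$. Theorem 8 of [4] says that they and their duals are complementably minimal for the same logarithmic $f$, and its authors left open the determination of the functions for which this holds.

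The later results known to us concern the mixed Tsirelson spaces which correspond to $p=1$, $r=\infty$. The proof in [1] rests on quantitative inequalities satisfied by the logarithm, and Manoussakis [11] proved complementable minimality for a further special class of these spaces. Junge, Kutzarova and Odell [6] showed that Tzafriri's space, whose weights are $c/\sqrt n$, is not minimal. Manoussakis and Pelczar [12] proved that the spaces $S(f)$ are quasiminimal, and extended the saturation result behind [6] to weights comparable to a power.

Here we treat all $f$, $p$ and $r$. Let $\alpha=\lim\log f(x)/\log x$ be the *index* of $f$. If $f(2x)/f(x)\to1$, at whatever rate, then $S_{p,r}(f)$ and its dual are complementably minimal (Theorem 6). If $\alpha>0$, neither is even minimal unless it is an $\ell_p$-space (Theorem 11). This settles the question whenever $f(2x)/f(x)$ has a limit (Theorem 12). For every $f$ of index zero, minimality and complementable minimality coincide, and Theorem 7 gives a criterion for them. The natural conjecture is then that index zero, the hypothesis of Proposition 5 of [4], always suffices. We disprove this for all $p$ and $r$ at once (Theorem 18). For irregular $f$ of index zero our criterion is stated in terms of block sequences; we do not obtain a numerical condition on $f$ in that case.

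We use the rapidly increasing sequences of [15] and [5], comparison with an auxiliary norm as in [2], and the interpolation argument of [4]. The two-stage averaging in Theorem 7 is related to that of [12]. The approximate eigenvectors of Section 4 come from proofs of Krivine's theorem ([13], [8]), and the interlaced vectors of Section 5 from Kutzarova and Lin [7].

## 2. Some remarks on the spaces $S_{p,r}(f)$

Scalars are real; the complex case needs no change. We write $E<F$ if $\max E<\min F$, and $Ex$ for the restriction of $x\in c_{00}$ to $E$. Vectors are *successive* if their supports are so ordered. The *range* of a vector is the smallest interval containing its support. We put $\mathbf 1_n=e_1+\dots+e_n$, and primes on exponents denote conjugates.

The class $\mathcal G$ consists of the non-decreasing submultiplicative $f:[1,\infty)\to[1,\infty)$ such that $f(1)=1$, $f(x)<x$ for $x>1$, and $\varphi(x)=x/f(x)$ is concave. A bounded $f$ gives $S_{p,r}(f)=\ell_p$, so **we assume throughout that $f\in\mathcal G$ is unbounded**. Then $f(2)>1$, $\varphi$ increases to infinity, and $\alpha=\inf_{x>1}\log f(x)/\log x\in[0,1)$.

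*Trees* are defined inductively. Each $e_k$ is a tree. If $n\ge2$ and $\tau_1<\dots<\tau_m$ are trees with $0\le m\le n$, then $f(n)^{-1}\sum\tau_j$ is a tree of *size* $n$. We regard a tree together with its construction, so that each node $\nu$ carries a subtree $\tau_\nu$, which has a size $n_\nu$ unless $\nu$ is a leaf $e_k$. If the strict ancestors of $\nu$ have sizes $n_1,\dots,n_k$, then $\nu$ has *depth* $k$, and we put $w_\nu=\prod f(n_i)^{-1}$ and $\mu_\nu=\prod n_i^{-1}$. Then
$$w_\nu\le 1/f(1/\mu_\nu),\qquad \sum_{\nu\in\mathcal A}\mu_\nu\le1\quad\text{for every antichain }\mathcal A.\tag{2.1}$$

The norm of $S=S(f)$ is $\|x\|=\sup_\tau\langle|x|,\tau\rangle$, and $\|\cdot\|_*$ is the dual norm. Every non-negative finitely supported element of the dual ball is a convex combination of trees. We put
$$\|x\|_{[k]}=\sup_{E_1<\dots<E_k}\sum_{j=1}^k\|E_jx\|\le f(k)\|x\|.$$

Fix $1\le p<r\le\infty$, and let $\theta=1/p-1/r$ and $t=(1-\theta)r$. The space $X=S_{p,r}(f)$ is the Calderón product $\ell_t^{1-\theta}S^\theta$, with norm
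$$\|z\|_X=\inf\{\|v\|_t^{1-\theta}\|x\|^\theta:\ |z|=|v|^{1-\theta}|x|^\theta\}$$
(so $X=S$ if $\theta=1$). The spaces $S$ and $X$ are reflexive ([2], [3]), and $X^*=\ell_{t'}^{1-\theta}(S^*)^\theta$ isometrically [10]. The bases of $X$ and $X^*$ are 1-subsymmetric, and by Proposition 3 of [4]
$$\lambda(n):=\|\mathbf 1_n\|_X=n^{1/p}f(n)^{-\theta},\qquad\lambda^*(n):=\|\mathbf 1_n\|_{X^*}=n/\lambda(n).$$
Both tend to infinity. If $x,\psi\ge0$ and $\|x\|=\|\psi\|_*=\langle x,\psi\rangle=1$, then
$$\|(x\psi)^{1/r}x^\theta\|_X=\|(x\psi)^{1/p'}\psi^\theta\|_{X^*}=1,\tag{2.2}$$
since both norms are at most one and the two vectors pair to one.

Call a block sequence $(z_i)$ *diffuse* if $\|z_i\|_\infty\to0$. By the Bessaga–Pełczyński principle and subsymmetry, a block subspace of $X$ which contains a copy of $X$ contains a normalized block sequence equivalent to the basis. The same holds in $X^*$. If the subspace is spanned by blocks with constant coefficients and lengths tending to infinity, this sequence is diffuse.

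A *dual pair* consists of sequences $(u_i)\subset X$ and $(u_i^*)\subset X^*$ such that $u_i$ and $u_i^*$ are supported in $I_i$, where $I_1<I_2<\cdots$, $\langle u_i,u_i^*\rangle=1$ and $\|u_i^*\|_{X^*}\le2$.

**Proposition 1.** *(1) For successive vectors $z_i$,*
$$\Big\|\sum z_i\Big\|_X\ge\Big\|\sum\|z_i\|_Xe_i\Big\|_X,\qquad \Big\|\sum z_i\Big\|_{X^*}\le\Big\|\sum\|z_i\|_{X^*}e_i\Big\|_{X^*}.$$
*(2) If $(u_i),(u_i^*)$ is a dual pair and $(u_i)$ is dominated by the basis of $X$, then $[u_i]$ and $[u_i^*]$ are complemented copies of $X$ and $X^*$.*

*Proof.* For $S$, the first inequality follows by substituting norming functionals of the $z_i$ for the leaves of a tree. It passes to $X$ by factorizing $\sum|z_i|$, and the second inequality is its dual. In (2), which is the argument of [4], the maps $Ta=\sum a_iu_i$ and $Ux=(\langle x,u_i^*\rangle)_i$ are bounded on $X$, the latter by (1), and $UT=I$. ∎

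Let $D_k$ be the operator which repeats each coordinate $k$ times.

**Proposition 2.** *Let $\zeta$ be the concatenation of $D_{k_1}z_1,\dots,D_{k_n}z_n$, where $z_l\in c_{00}$, and let $K=\sum k_l$. If the $z_l$ are normalized in $X^*$ then $\|\zeta\|_{X^*}\le\lambda^*(K)$. If they are normalized in $X$ then $\|\zeta\|_X\ge\lambda(K)$.*

*Proof.* If $\tau$ is a tree then $D_k\tau$ is a sum of at most $k$ successive trees. Indeed, if $\tau$ has size $m$, then by induction $f(m)D_k\tau$ is a sum of at most $km$ successive trees, which we collect in $k$ groups. By convexity the first estimate holds in $S^*$, with bound $f(K)$. In $\ell_{t'}$ it holds with bound $K^{1/t'}$, so factorization gives it in $X^*$. The second estimate follows by pairing with norming functionals. ∎

## 3. Functions of index zero

Given integers $1\le k_0<k_1<\cdots$, define a lattice norm on $c_{00}$, by the usual iteration, so that
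$$|||a|||=\max\Big\{\|a\|_\infty,\ \sup\frac1{f(n)}\sum_{j=1}^n|||E_ja|||,\ \sup\Big(|a_i|+\frac1{f(n)}\sum_{j=1}^n|||E_ja|||\Big)\Big\}.$$
The first supremum is over $n\ge2$ and intervals $E_1<\dots<E_n$, possibly empty. The second is over $i\ge1$, $n>k_{i-1}$ and $\{i\}<E_1<\dots<E_n$. We have $|||a|||\le\|a\|_1$. Terms in which some $E_ja=a$ can be ignored, which permits induction on supports. Put $c_f=2/(1-1/f(2))$.

An *$N$-average* is a vector $N^{-1}(x_1+\dots+x_N)$, where the $x_l$ are successive non-negative vectors in the unit ball of $S$.

**Proposition 3.** *Let $y_1<y_2<\cdots$, where $y_i$ is an $N_i$-average, $N_i\ge2^ik_{i-1}$ and $f(k_i)\ge2^i\|y_i\|_1$. Then $\|\sum a_iy_i\|\le(1+c_f)|||a|||$.*

*Proof.* For an interval $E$, let $m_i(E)$ be the proportion of the summands of $y_i$ whose ranges meet $E$, so that $\|Ey_i\|\le m_i(E)$. Put $a^E=(a_im_i(E))_i$. Let $\Delta(E)=c_f\sum2^{-i}$, the sum being over those $i$ for which $E$ meets the ranges of both $y_i$ and $y_{i+1}$. The function $\Delta$ is superadditive on disjoint intervals. It suffices to prove, by induction on the tree $\tau$, that
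$$\Big\langle\sum a_iy_i,\tau\Big\rangle\le|||a^E|||+\Delta(E)$$
whenever $0\le a_i\le1$ and $\tau$ is supported in $E$.

Let $J$ be the set of $l$ such that $E$ meets the range of $y_l$. The claim is clear if $\tau$ is a leaf or $|J|\le1$. Otherwise $\sum_{l\in J}2^{-l}\le2\Delta(E)/c_f$. Let $\tau=f(n)^{-1}\sum\tau_j$, and let $E_j$ be the range of $\tau_j$. Choose $i$ with $k_{i-1}<n\le k_i$; if $n\le k_0$, take $i=0$ and omit the terms with index $i$.

For $l<i$ we have $\langle y_l,\tau\rangle\le\|y_l\|_1/f(n)\le2^{-l}$. Also $\langle a_iy_i,\tau\rangle\le a_i^E$. If $b$ is the restriction of $a$ to $(i,\infty)$, the inductive hypothesis gives
$$\Big\langle\sum b_ly_l,\tau\Big\rangle\le\frac1{f(n)}\sum_j|||b^{E_j}|||+\frac{\Delta(E)}{f(2)}.$$
For $l>i$ we have $\sum_jm_l(E_j)\le m_l(E)+n/N_l\le m_l(E)+2^{-l}$. So $c=\sum_jb^{E_j}$ satisfies $c\le b^E+\sum_{l\in J,\,l>i}2^{-l}e_l$.

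Assign each $l$ in the support of $c$ at random to one of the sets $F_j$, with probabilities $b_l^{E_j}/c_l$. The supports of the $b^{E_j}$ are in order and overlap only at endpoints, so the $F_j$ are successive. Moreover $\mathbb E(F_jc)=b^{E_j}$. By convexity,
$$a_i^E+\frac1{f(n)}\sum_j|||b^{E_j}|||\le\mathbb E\Big(a_i^E+\frac1{f(n)}\sum_j|||F_jc|||\Big)\le|||a_i^Ee_i+c|||.$$
Altogether we obtain the bound $|||a^E|||+\sum_{l\in J}2^{-l}+\Delta(E)/f(2)\le|||a^E|||+\Delta(E)$. ∎

**Proposition 4.** *(1) If $f(2n)\le(1+2^{-i})f(n)$ whenever $n>k_{i-1}$, then $|||a|||\le6\|a\|$.*

*(2) Let $I_1<I_2<\cdots$ partition $\mathbb N$ into finite intervals, and suppose $f(k_{i-1})\ge2^i|I_m|$ for $i\in I_m$. Then $|||a|||\le2\|a\|+c_f\sum_m\|I_ma\|_\infty$.*

*Proof.* (1) Let $\Gamma_l=\prod_{i\ge l}(1+2^{-i})<3$. We show by induction on the size of the support that $|||a|||\le\Gamma_l\|a\|_{[2]}$ when $a$ is supported in $[l,\infty)$. For the first supremum, use
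$$\frac1{f(n)}\sum_j\|E_ja\|_{[2]}\le\frac{\|a\|_{[2n]}}{f(n)}\le\|a\|_{[2]},$$
where the $2n$ sets are collected in two groups of $n$. For the second we may assume $i\ge l$. If $b$ is the restriction of $a$ to $(i,\infty)$, the term is at most
$$|a_i|+\Gamma_{i+1}\frac{\|b\|_{[2n]}}{f(n)}\le|a_i|+\Gamma_{i+1}\frac{f(2n)}{f(n)}\|b\|\le\Gamma_i\|a\|_{[2]}.$$

(2) For an interval $E$ let
$$\Delta(E)=\|a\|_\infty\sum_{i\in E}2^{-i}+c_f\sum\big\{\|I_ma\|_\infty:\ E\text{ meets }I_m\text{ and }I_{m+1}\big\}.$$
We show by induction on $|E|$ that $|||Ea|||\le\|Ea\|+\Delta(E)$. As $\Delta$ is superadditive, $f(n)^{-1}\sum|||E_jEa|||\le\|Ea\|+\Delta(E)/f(2)$. It remains to consider a term of the second supremum with $i\in E\cap I_m$. If $E$ meets $I_{m+1}$, then $|a_i|\le(1-1/f(2))\Delta(E)$ and we are done. Otherwise every $E_j\cap E$ lies in $I_m$, and the term is at most $|a_i|+|I_m|\,\|a\|_\infty/f(n)\le\|Ea\|+\Delta(E)$. ∎

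**Proposition 5.** *Suppose $\alpha=0$, and let $Y$ be a block subspace of $X$ (respectively $X^*$). There are a sequence $(k_i)$, exceeding any prescribed sequence, and a dual pair with $u_i\in Y$ (respectively $u_i^*\in Y$) such that $\|u_i\|_X\le1$ and*
$$\Big\|\sum a_iu_i\Big\|_X\le(1+c_f)\|b\|_t^{1-\theta}|||c|||^\theta\quad\text{whenever }|a|=|b|^{1-\theta}|c|^\theta.$$

*Proof.* We use Proposition 5 of [4]. For $\alpha=0$ and any $N$, it provides normalized blocks $z_1<\dots<z_N$ with $\|\sum z_l\|_X\ge N^{1/p}/2$ in each block subspace of $X$. It also provides normalized blocks $z_1^*<\dots<z_N^*$ with $\|\sum z_l^*\|_{X^*}\le2N^{1/p'}$ in each block subspace of $X^*$.

In the first case put $u=N^{-1/p}\sum z_l$, and take $u^*$ with the same support, $\langle u,u^*\rangle=1$ and $\|u^*\|_{X^*}\le2$. In the second case put $u^*=N^{-1/p'}\sum z_l^*$, let $z_l$ norm $z_l^*$ on its support, and define $u$ as before. Factorizing each $|z_l|$ gives $|u|=v^{1-\theta}y^\theta$, where $\|v\|_t\le1$ and $y$ is an $N$-average.

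Now choose $k_0,u_1,k_1,u_2,\dots$ in turn so that Proposition 3 applies to the averages $y_i$, and use $|\sum a_iu_i|=|\sum b_iv_i|^{1-\theta}|\sum c_iy_i|^\theta$. ∎

**Theorem 6.** *If $f(2x)/f(x)\to1$ as $x\to\infty$, then $S_{p,r}(f)$ and $S_{p,r}(f)^*$ are complementably minimal for all $1\le p<r\le\infty$.*

*Proof.* The hypothesis implies $\alpha=0$. By Propositions 5 and 4(1), each block subspace of $X$ or $X^*$ contains one half of a dual pair in which $(u_i)$ is dominated by the basis. Proposition 1(2) and the usual perturbation argument finish the proof. ∎

*Remark.* The theorem applies, for instance, to $1+\log(1+\frac14\log x)$, to $(1+\frac1{2a}\log x)^a$ for $a\ge1$, and to $\exp((1+\frac12\log x)^c-1)$ for $0<c<1$. None of these spaces contains $c_0$ or any $\ell_q$, since they are minimal and $\lambda$ is not equivalent to a power.

**Theorem 7.** *If $\alpha=0$, the following are equivalent for $X=S_{p,r}(f)$.*

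1. *$X$ is minimal.*
2. *$X$ is complementably minimal.*
3. *$X^*$ is complementably minimal.*
4. *Some diffuse normalized block sequence in $X$ is equivalent to the basis.*

*Proof.* Let $Y\subset X$ be spanned by blocks with constant coefficients and lengths tending to infinity. It is complemented ([9], Proposition 3.a.4). Under (3), $Y^*$ contains a complemented copy of $X^*$, so $Y$ contains a copy of $X$. The latter also holds under (1) or (2). Thus each of these implies (4).

Suppose that $(z_m)$ is as in (4), with $z_m\ge0$. Choose $R_m$ with $\varphi(R_m)>2^m$. Passing to a subsequence and using subsymmetry, we may assume that $R_m\|z_m\|_\infty\le2^{-m}$ and that the supports $I_m$ are intervals which partition $\mathbb N$. Let $z_m^*$ norm $z_m$ on $I_m$. Given a block subspace of $X$ or $X^*$, apply Proposition 5 with $(k_i)$ as in Proposition 4(2). By Proposition 1(1),
$$\tilde u_m=\sum_iz_m(i)u_i,\qquad\tilde u_m^*=\sum_iz_m^*(i)u_i^*$$
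form a dual pair.

Let $a=\sum d_mz_m$ have norm one, and write $|a|=b^{1-\theta}c^\theta$ with $b,c\ge0$ and $\|b\|_t=\|c\|=1$. Let $A=\bigcup_m\{i\in I_m:c_i>2^{-m}\}$. Then $|A\cap I_m|<R_m$, so $\|Aa\|_1\le1$. By Proposition 4(2), $|||c-Ac|||\le2+c_f$. Hence
$$\Big\|\sum d_m\tilde u_m\Big\|_X=\Big\|\sum a_iu_i\Big\|_X\le1+(1+c_f)(2+c_f).$$
So $(\tilde u_m)$ is dominated by $(z_m)$, and hence by the basis. Proposition 1(2) gives (2) and (3), and (2) implies (1). ∎

*Remark.* If $(x_m)\ge0$ satisfies (4) in $S$ and has norming functionals $\psi_m\ge0$, then by (2.2) and factorization $(x_m\psi_m)^{1/r}x_m^\theta$ satisfies (4) in $X$. With Theorem 11 below, this shows that the conclusion of Theorem 8 of [4] holds for $f$, for all $p$ and $r$, exactly when the single space $S(f)$ is minimal.

## 4. Functions of positive index

In this section $\alpha>0$. Put
$$\frac1s=1-\alpha,\qquad\frac1\sigma=\frac1r+\frac\theta s,\qquad g(x)=\frac{f(x)}{x^\alpha},\qquad h(x)=\inf_{y\ge x}g(y).$$
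Then $1\le h\le g$, both functions are submultiplicative, and $\log g(x)=o(\log x)$. We have $\lambda(n)=n^{1/\sigma}g(n)^{-\theta}$ and $\lambda^*(n)=n^{1/\sigma'}g(n)^\theta$. By (2.1) and Hölder's inequality, $\|x\|\le\|x\|_s$.

**Proposition 8.** *The number $1$ is an approximate eigenvalue of $D=2^{-1/\sigma}D_2$ on $X$, and of $D=2^{-1/\sigma'}D_2$ on $X^*$.*

*Proof.* On $X^*$, Proposition 2 gives $\|D^j\|=g(2^j)^\theta$, so $D$ has spectral radius one. The spectral radius of a positive operator belongs to its spectrum ([14], V.4.1), and so is an approximate eigenvalue.

On $X$ let $c_j=\|D^je_1\|_X=g(2^j)^{-\theta}$. Given $n$, let $j\ge1$ minimize $c_j(1+1/n)^j$, and put $x=\sum_{i\ge0}(1+1/n)^{-i}D^{j+i}e_1$. Then $\|x-Dx\|_X\le c_j+2\|x\|_X/n$. For $i\le n$, the restriction of $x$ to $(2^{j+i-1},2^{j+i}]$ has norm at least $\frac12(1+1/n)^{-i}c_{j+i}\ge c_j/15$. So $\|x\|_X\ge c_j\lambda(n)/15$ by Proposition 1(1), and we let $n\to\infty$. ∎

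**Proposition 9.** *If $X$ or $X^*$ is minimal, there is $c>0$ such that*
$$\|b\|\ge c\,\|b\|_s/h(n)\quad\text{whenever }|\operatorname{supp}b|\le n.\tag{4.1}$$

*Proof.* Work in whichever space is minimal, and let $\rho$ be $\sigma$ or $\sigma'$ accordingly. By Proposition 8 there are normalized $x_i\in c_{00}$ such that $D^mx_i-x_i$ has norm at most $2^{-i}$ for $m\le i$. Translate the vectors $D^mx_i$, $0\le m\le i$, by a common amount into an interval $J_i$, where $J_1<J_2<\cdots$. Call the results $y_i^{(m)}$.

Some normalized block sequence $(z_l)$ of $(y_i^{(0)})$ is $C$-equivalent to the basis. For $l>m$, let $z_l^{(m)}$ be obtained from $z_l$ by replacing each $y_i^{(0)}$ with $y_i^{(m)}$. For fixed $m$ we have $z_l^{(m)}-z_l\to0$. The non-zero coordinates of $2^{m/\rho}z_l^{(m)}$ are those of $D_{2^m}z_l$, in the same order.

Let $k_1,\dots,k_n$ be powers of two, with sum $K$. Apply Proposition 2 to $z_{L+1},\dots,z_{L+n}$ and let $L\to\infty$. In the two cases we get, respectively,
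$$\|(k_l^{1/\sigma})_l\|_X\ge\lambda(K)/C,\qquad\|(k_l^{1/\sigma'})_l\|_{X^*}\le C\lambda^*(K).$$
The second inequality implies the first by duality. Now $\|(k_l^{1/\sigma})\|_X\le K^{1/r}\|(k_l^{1/s})\|^\theta$ and $\lambda(K)=K^{1/r}\varphi(K)^\theta$. Hence
$$\|(k_l^{1/s})\|\ge C^{-1/\theta}\varphi(K).$$

Given $b\ne0$ as in (4.1) and $y\ge n$, scale so that $\|b\|_s^s=4y$. Discard the coordinates with $|b_l|<1$, and round the other $|b_l|^s$ down to powers of two. Their sum is at least $y$, so $\|b\|\ge C^{-1/\theta}\varphi(y)\ge\frac14C^{-1/\theta}\|b\|_s/g(y)$. ∎

**Proposition 10.** *If $h$ is unbounded then (4.1) fails for every $c>0$.*

*Proof.* Since $h(2)>1$ and $h$ increases to infinity, there is $h_0(x)=1+\omega(\log x)$, with $\omega$ concave, increasing and unbounded and $\omega(0)=0$, such that $h_0(n)<h(n)$ for $n\ge2$. Note that $h_0(xy)\le h_0(x)+h_0(y)$. The numbers $\kappa(n)=\log(h(n)/h_0(n))/\log n$ are positive and tend to zero. So for infinitely many $N$ we have, with $\kappa=\kappa(N)$,
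$$h(n)\ge n^\kappa h_0(n)\quad(2\le n\le N),\qquad h(N)=N^\kappa h_0(N).$$

Fix $M$. If $n_1,\dots,n_k\ge2$ and $\prod h_0(n_i)\le2M\sum h_0(n_i)$, then $h_0(2)^{k-1}\le2Mk$. Thus $k$ is bounded, and the product of all the $n_i$ but the largest is at most some $B=B(M)$. Next fix $m$, then $L>2B$, and take $N$ as above and very large. Let $N_j=\lfloor NL^{-3j}\rfloor$ for $1\le j\le m$. As $N$ is large,
$$h(N)\le2P^\kappa h_0(P)\le 2h(P)\quad\text{for all integers }P\in[N_m/L,N].\tag{4.2}$$

Let $b$ be the concatenation of the blocks $N_j^{-1/s}\mathbf 1_{N_j}$. Then $|\operatorname{supp}b|\le N$ and $\|b\|_s=m^{1/s}$. We estimate $\langle b,\tau\rangle$ for a tree $\tau$. Consider a leaf in block $j$, with parameters $w$ and $\mu$, whose ancestors have sizes $n_i$. Put $P=1/\mu=\prod n_i$.

If $P<N_j/L$, then $w\le f(N_j\mu)/f(N_j)\le N_j\mu/(\varphi(L)f(N_j))$. If $P>LN_j$, then $w\le(LN_j)^{-\alpha}/h(N_j)$. By (2.1) and (4.2), the leaves of these two kinds in block $j$ contribute at most $2(\varphi(L)^{-1}+L^{-\alpha})/h(N)$.

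For the other leaves write $w=\mu^\alpha/\prod g(n_i)$. Those with $\prod g(n_i)\ge Mh(N)$ contribute at most $m^{1/s}/(Mh(N))$ in all, by Hölder's inequality.

For a remaining leaf, (4.2) gives $P^\kappa\prod h_0(n_i)\le2MP^\kappa h_0(P)$. By the choice of $B$, it lies below a node $\nu$ with $\mu_\nu\ge1/B$ and $N_j/(BL)\le n_\nu\le LN_j$. Since $n_\nu>B$, such nodes form an antichain, so there are at most $B$ of them. Since $L>2B$, each corresponds to only one $j$. So at most $B$ blocks contain remaining leaves, and each block has norm $1/g(N_j)\le2/h(N)$. Therefore
$$h(N)\|b\|\le2m\big(\varphi(L)^{-1}+L^{-\alpha}\big)+m^{1/s}/M+2B(M).$$
Choosing $M$, $m$ and $L$ in this order makes the right side less than $cm^{1/s}$. ∎

**Theorem 11.** *Suppose $\alpha>0$. If $S_{p,r}(f)$ or its dual is minimal, then $S(f)=\ell_s$ and $S_{p,r}(f)=\ell_\sigma$, with equivalent norms.*

*Proof.* By Propositions 9 and 10, (4.1) holds and $h$ is bounded. ∎

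If $f(2x)/f(x)$ has a limit, the limit is $2^\alpha$. So Theorems 6 and 11 give:

**Theorem 12.** *Suppose that $\lim f(2x)/f(x)$ exists and that $X=S_{p,r}(f)$ is not isomorphic to an $\ell_q$-space. Then $X$ is minimal if and only if the limit is one. The same condition characterizes the minimality of $X^*$, and the complementable minimality of either space.*

## 5. Non-minimal spaces of index zero

We now construct a function for which the extra term $|a_i|$ in the norm $|||\cdot|||$ cannot be absorbed. Each long stretch on which $f$ is nearly constant will be followed by a stretch on which it grows like a power.

Fix $0<\epsilon\le1/2$. Define words $W_j$ in the letters $0$ and $1$, of length $L_j$ and with $H_j$ ones, by
$$W_0=1,\qquad W_j=W_{j-1}\,0^{Z_j}\,W_{j-1}^{J_j},$$
where exponents denote repetition. The run $0^{Z_j}$ is called a *gap of order $j$*. Given $W_{j-1}$, put
$$\beta_j=\frac{\epsilon}{2L_{j-1}},\qquad v_j=2L_{j-1}(H_{j-1}+3),\qquad\gamma_j=e^{-v_j}.$$
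Take an integer $d_j$ with $\gamma_jd_j^{\beta_j}\ge j$, and put $\Lambda_j=2d_j(3/\gamma_j)^{d_j}$. Then choose integers
$$J_j\ge v_j+2+\epsilon^{-1}\log\Lambda_j,\qquad Z_j>\max\{Z_{j-1},\ v_j+\log d_j,\ j(J_j+1)H_{j-1}\},$$
where $Z_0=0$. The densities $\rho_j=H_j/L_j$ decrease strictly to zero. Choose integers $R_j$ with $(\rho_{j-1}-\rho_j)R_{j-1}L_{j-1}\ge3H_j+j+2$.

For $u\in(k-1,k]$ let $\chi(u)$ be the $k$th letter of $W_0^{R_0}W_1^{R_1}\cdots$, and put $G(u)=\int_0^u\chi$. Let $F$ solve $2F''=\epsilon\chi-F'$ with $F(0)=0$ and $F'(0)=\epsilon$. We define $f(x)=e^{F(\log x)}$. Then $0<F'\le\epsilon$ and $F=\epsilon G+2(\epsilon-F')$. Hence, for $x,y\ge1$,
$$0\le F-\epsilon G\le2\epsilon,\qquad f(xy)\le y^\epsilon f(x),\qquad\varphi(xy)\ge y^{1/2}\varphi(x).\tag{5.1}$$
For $0<\eta\le1/3$ let
$$\mathcal F_\eta(Q)=\{m\in\mathbb N:\ m\ge Q,\ f(m/Q)\ge\eta f(m)\}.$$
These sets decrease with $Q$, and they are non-empty because there are arbitrarily long gaps.

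**Proposition 13.** *The function $f$ belongs to $\mathcal G$, is unbounded, has index zero, and satisfies*
$$\frac{f(xy)}{f(x)f(y)}\to0\quad\text{as }\min(x,y)\to\infty.\tag{5.2}$$
*Given $\eta$, let $j$ be sufficiently large, and write $\beta,\gamma,d,\Lambda$ for $\beta_j,\gamma_j,d_j,\Lambda_j$. For every $Q\ge2$ there are $Q'$ and a set $\mathcal N$ of integers, all at least $Q$, with these properties.*

1. *If $n<n'$ in $\mathcal N$, then $f(n')\ge Qf(n)$ and $\varphi(n')\ge Q\varphi(n)$.*
2. *If $n\in\mathcal N$ and $m\ge n/Q$ is an integer, then $f(n)/f(m)\le\min\{(n/m)^\beta+1/\Lambda,\ 1/\gamma\}$.*
3. *For each $m\in\mathcal F_\eta(Q')$ there is $n\in\mathcal N$ with $n\ge dm$ and $f(m)\ge\gamma f(n)$.*

*Proof.* The derivative of $\varphi$ at $e^u$ is $(1-F'(u))e^{-F(u)}$. This is non-increasing because $F''\ge-F'/2\ge-F'(1-F')$.

Let $v\le u$, where $v$ lies in the stretch $W_k^{R_k}$. If $k=0$ then $F(v)=\epsilon v\ge F(u+v)-F(u)$. Suppose $k\ge1$. From this stretch onwards the word is made up of zeros and copies of $W_k$, so $G(u+v)-G(u)\le\rho_kv+2H_k$. By the choice of $R_{k-1}$ we have $G(v)\ge\rho_kv+2H_k+k+2$. Thus $F(u)+F(v)-F(u+v)\ge\epsilon k$. This proves submultiplicativity and (5.2). Clearly $G(u)\to\infty$ and $G(u)=o(u)$.

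Take $j$ with $H_{j-1}>H_*:=2+\epsilon^{-1}\log(1/\eta)$, and let $k>j$ be large in terms of $j$ and $Q$. A gap of order at least $k$ is followed by a copy of $W_{k-1}$, which contains no such gap and begins with $W_j$. Let $u_0$ be the point at which the part $W_{j-1}^{J_j}$ of this $W_j$ starts. For $-Z_k\le v\le J_jL_{j-1}$, (5.1) gives
$$F(u_0+v)-F(u_0)-\beta v\ge\beta|v|-\epsilon(H_{j-1}+2).$$
Indeed $G(u_0+v)-G(u_0)$ is at least $v/L_{j-1}-1$ when $v\ge0$, and at least $-H_{j-1}$ when $v\le0$.

Let $n$ minimize $f(n)/n^\beta$ among the integers for which $v=\log n-u_0$ is in this range. Comparison with an integer for which $0\le v\le1$ shows that $|\log n-u_0|\le v_j$. Let $\mathcal N$ consist of these integers $n$, one for each gap of order at least $k$.

For large $k$ we have $n\ge Q$. The first inequality in (1) holds because $H_{k-1}\to\infty$, and the second follows from it by (5.1). If $u$ lies in the gap or after it, then
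$$F(\log n)-F(u)\le\epsilon v_j+\epsilon(H_{j-1}+2)\le v_j.\tag{5.3}$$
If $m\ge n/Q$ then $\log m\ge u_0-Z_k$, so $f(n)/f(m)\le1/\gamma$. If also $\log m\le u_0+J_jL_{j-1}$, then $f(n)/f(m)\le(n/m)^\beta$ by the choice of $n$. For larger $m$ we have $F(\log m)-F(\log n)\ge\epsilon(J_j-2-v_j)\ge\log\Lambda$. This proves (2).

Finally let $m\in\mathcal F_\eta(Q')$ and $u=\log m$. Then $G(u)-G(u-\log Q')\le H_*$. If $Q'$ is large enough, $[u-\log Q',u]$ must therefore meet a gap of order at least $k$. As $H_*<H_{j-1}$, the point $u$ lies in this gap or in the copy of $W_{j-1}$ which follows it. Hence $\log n-u\ge Z_j-v_j\ge\log d$, and (5.3) completes the proof of (3). ∎

In the next proposition $\beta,\gamma,\Lambda$ and $\mathcal N$ are as above, and $q=1/(1-\beta)$.

**Proposition 14.** *Given $A,B\ge0$ and $\delta>0$, the following holds for all large $Q$. Let*
$$x=ce_1+\sum_{n\in\mathcal N}\frac1{\varphi(n)}\sum_{l=1}^nx_{n,l}\in c_{00},$$
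*where $c\in\{0,1\}$, $x_{n,l}\ge0$, $\|x_{n,l}\|_q\le A$ and $\|x_{n,l}\|_1\le B$. Suppose that the non-zero $x_{n,l}$ come after $e_1$, that they are successive in an order for which their positions $l/n$ are non-decreasing, and that these positions lie in an interval of length $\ell\le1$. Then*
$$\|x\|\le\min\Big\{(c+A^q\ell)^{1/q}+\frac{c+B\ell}\Lambda,\ c+\frac{B\ell}\gamma\Big\}+\delta.$$

*Proof.* Let $\tau$ be a tree supported on the support of $x$. We say that the coordinates of $x_{n,l}$ have *scale* $n$. Let $\ell_\nu$ be the diameter of the set of positions met by the node $\nu$. On an antichain, $\sum\ell_\nu\le\ell$. Below, $o(1)$ refers to $Q\to\infty$, uniformly in $x$ and $\tau$.

If a non-leaf node $\pi$ and its ancestors have sizes $n_i$, put $P_\pi=\prod n_i=n_\pi/\mu_\pi$ and $\varepsilon_\pi=f(P_\pi)/\prod f(n_i)$. Grouping the factors and using (5.2), we find $k_0$ such that $\varepsilon_\pi\le2^{2-k/k_0}$ at depth $k$.

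Assign each leaf of scale $n$ to the last node $\pi$ on its branch with $\ell_\pi\ge1/n$. If there is no such node, $\tau$ meets only one $x_{n,l}$ of that scale. So the unassigned leaves of all scales contribute at most $B\sum_n1/\varphi(n)=o(1)$.

A child of $\pi$ containing leaves of scale $n$ assigned to $\pi$ meets only one $x_{n,l}$. Hence these leaves belong to at most $\min(n_\pi,2n\ell_\pi)$ of the $x_{n,l}$. Their weights are at most $\varepsilon_\pi/f(P_\pi)$. Split the sum over $n$ at $n_\pi/\ell_\pi$ and use Proposition 13(1). The leaves assigned to $\pi$ then contribute at most
$$\frac{B\varepsilon_\pi}{f(P_\pi)}\sum_n\min\Big\{\frac{n_\pi}{\varphi(n)},\,2\ell_\pi f(n)\Big\}\le6B\varepsilon_\pi\ell_\pi\frac{f(n_\pi/\ell_\pi)}{f(P_\pi)}\le6B\varepsilon_\pi(\ell_\pi+\mu_\pi).$$
The nodes with $\varepsilon_\pi\le\xi$ therefore contribute at most $12B\sum_{k\ge0}\min(\xi,2^{2-k/k_0})$. Fix $\xi>0$ so that this is less than $\delta/2$, and call the other nodes *efficient*.

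By (5.2) there are $k_1$ and $K\ge2$, independent of $Q$, such that an efficient node has depth less than $k_1$, and at most one of its numbers $n_i$ exceeds $K$. Put $K_1=K^{k_1}$. The efficient nodes with all $n_i\le K$ have at most $KK_1$ children together, so they contribute $o(1)$. Every other efficient node lies at or below a *principal* node, by which we mean a node of size greater than $K$ and depth less than $k_1$ whose ancestors have size at most $K$. The principal nodes form an antichain with at most $K_1$ members.

Let $\nu$ be principal, of size $m$. The efficient nodes at or below $\nu$ have at most $K_1m$ children together. The leaves of scale $n$ assigned to them contribute at most
$$B\min\{K_1\varphi(m)/\varphi(n),\ f(n)/f(m)\}.$$
Summed over the scales with $f(n)\le Q^{-1/2}f(m)$ or $n>Q^{1/2}m$, this is $o(1)$. By (5.1) and Proposition 13(1) at most one scale $n=n(\nu)$ remains.

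Thus, apart from $e_1$ and an error $\delta/2+o(1)$, we need only count the leaves of scale $n(\nu)$ below principal nodes $\nu$. For such a leaf $1/\mu\ge m\ge n/Q$, and so
$$f(n)w\le\min\{(n\mu)^\beta+1/\Lambda,\ 1/\gamma\}.$$
If $a$ is the corresponding coordinate of $x_{n,l}$, the leaf contributes at most
$$\min\Big\{\mu^\beta\,n^{-1/q}a+\frac a{n\Lambda},\ \frac a{n\gamma}\Big\}.$$
Since $\nu$ meets at most $n\ell_\nu+1$ of the $x_{n,l}$, summing over all these leaves gives $\sum a^q/n\le A^q\ell'$ and $\sum a/n\le B\ell'$, where $\ell'=\ell+K_1/Q$.

If $e_1$ is a leaf, its weight is at most $1/f(1/\mu)\le f(n)/f(n/\mu)\le\mu^\beta+1/\Lambda$, for any $n\in\mathcal N$. Hölder's inequality and $\sum\mu\le1$ now give the result. ∎

To *prune* a tree at $(K,k)$ is to stop each branch at the first node which is a leaf, has depth $k$, or has size greater than $K$. This gives $\tau=\sum w_\nu\tau_\nu$ with at most $K^k$ terminal nodes. Those which are neither leaves nor of depth $k$ will be called *large*.

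**Proposition 15.** *Fix $B\ge1$, $\delta>0$ and $c_1,\dots,c_N\ge0$. Let non-negative vectors $z_1<\dots<z_N$ be chosen in turn with $\|z_l\|_{[K_l]}\le B$, where $K_l$ is sufficiently large in terms of the data and of $z_1,\dots,z_{l-1}$. For each interval $E$ there are successive vectors $x_l$ with*
$$\Big\|E\sum c_lz_l\Big\|\le\Big\|\sum c_lx_l\Big\|+\delta,$$
*where the non-zero coordinates of $x_l$ are the numbers $\|Iz_l\|$ for at most $K_l$ successive sets $I\subset E$.*

*Proof.* Choose $K$ and $k$ so that $f(K)$ and $f(2)^k$ exceed $3B\sum c_l/\delta$. Let $m_0=K$ and $K_l=K^km_{l-1}$. Once $z_l$ is chosen, take $m_l>m_{l-1}$ with $\|c_lz_l\|_1\le\delta f(m_l)/(3N)$.

Take a norming tree supported in $E$ and prune it at $(K,k)$. The terminal nodes of depth $k$ contribute at most $f(2)^{-k}B\sum c_l\le\delta/3$. The large terminal nodes of size at most $m_{l-1}$ have at most $K_l$ children together, so their action on $c_lz_l$ is at most $c_lB/f(K)$. Those of size greater than $m_l$ give at most $\delta/(3N)$ on $c_lz_l$.

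After discarding these contributions, each terminal node $\nu$ acts on at most one $z_l$. If $I$ is the range of $\tau_\nu$, give $x_l$ the coordinate $\|Iz_l\|$. The pruned tree, with its terminal nodes regarded as leaves, then gives the inequality. ∎

**Proposition 16.** *Fix $\eta$. Let $(\Psi_i)$ be successive, where $\Psi_i$ is a convex combination of trees with sizes in $\mathcal F_\eta(Q_i)$, and $Q_i\to\infty$. Then there is no $C$ such that $\|b\|_*\le C\|\sum b_i\Psi_i\|_*$ for all $b\in c_{00}$.*

*Proof.* Take $j$ large and use the notation of Propositions 13 and 14. Put
$$A_k=k^{1/q}+2k/d,\qquad B_k=(3/\gamma)^k,\qquad a_0=0,\quad a_{k+1}=\gamma+(1-1/d)a_k.$$
We claim that for $0\le k\le d$ and every $K$ there are non-negative $z,b\in c_{00}$, supported as far out as we please, such that $\|\sum b_i\Psi_i\|_*\le1$, $\langle z,b\rangle\ge a_k$, and
$$\Big(\sum_{m=1}^K\|E_mz\|^q\Big)^{1/q}\le A_k,\qquad\sum_{m=1}^K\|E_mz\|\le B_k\qquad(E_1<\dots<E_K).\tag{5.4}$$
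For $k=0$ take $z=b=0$.

Assume the claim for some $k<d$, and fix $K$. Put $\delta=1/(2Kd)$. Choose $Q$ by Proposition 14 for $A_k,B_k,\delta$, and then a large $i$ with $Q_i\ge Q'$. Write $\Psi_i=\sum_hp_h\tau_h$ as a convex combination, where $\tau_h$ has size $m_h$. Let $n_h\in\mathcal N$ correspond to $m_h$ by Proposition 13(3), and let $\mathcal N_0$ be the set of the $n_h$.

For $n\in\mathcal N_0$ and $1\le l\le n$ choose pairs $z_{n,l},b_{n,l}$ by the inductive hypothesis. We take them in successive intervals after $i$, in order of the positions $l/n$, and so that Proposition 15 applies to
$$z=e_i+\sum_{n\in\mathcal N_0}\frac1{\varphi(n)}\sum_{l=1}^nz_{n,l}.$$
Define
$$b=\gamma e_i+\sum_h\frac{p_h}{f(n_h)}\sum_{l=1}^{n_h-m_h}b_{n_h,l}.$$
Since $m_h\le n_h/d$, we have $\langle z,b\rangle\ge a_{k+1}$.

Let $\Theta_{n,l}=\sum_mb_{n,l}(m)\Psi_m$. The functional
$$\frac{f(m_h)}{f(n_h)}\tau_h+\frac1{f(n_h)}\sum_{l=1}^{n_h-m_h}\Theta_{n_h,l}$$
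is $f(n_h)^{-1}$ times a sum of at most $n_h$ successive elements of the dual ball. So it has norm at most one. As $f(m_h)\ge\gamma f(n_h)$, averaging over $h$ gives $\|\sum b_m\Psi_m\|_*\le1$.

For intervals $E_1<\dots<E_K$, Propositions 15 and 14 bound $\|E_mz\|$ by the minimum in Proposition 14 plus $2\delta$. The parameters $c_m,\ell_m$ which occur satisfy $\sum c_m\le1$ and $\sum\ell_m\le1$. The two quantities in (5.4) are therefore at most
$$(1+A_k^q)^{1/q}+\frac{1+B_k}\Lambda+\frac1d\le A_{k+1}\quad\text{and}\quad1+\frac{B_k}\gamma+\frac1d\le B_{k+1}.$$
This proves the claim.

For $k=d$ we have $\|z\|\le3d^{1-\beta}$ and $\langle z,b\rangle\ge\gamma d/2$. Hence $\|b\|_*\ge\gamma d^\beta/6\ge j/6$, and $j$ is arbitrarily large. ∎

**Proposition 17.** *No diffuse block sequence in the unit ball of $S^*$ dominates the basis of $S^*$.*

*Proof.* Suppose that $\psi_i\ge0$ is such a sequence and $\|b\|_*\le C\|\sum b_i\psi_i\|_*$, where $C\ge1$. Let $\eta=1/(12C)$, and choose $K_0,k$ with $f(K_0),f(2)^k\ge1/\eta$. Write each $\psi_i$ as a convex combination of trees, and prune them at $(K_0,k)$. Put $K_1=K_0^k$.

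Let $p_i(Q)\le K_1$ be the mean number of large terminal nodes with size in $\mathcal F_\eta(Q)$. Passing to a subsequence, assume that $p_i(Q)\to p(Q)$ for each integer $Q$. The numbers $p(Q)$ decrease to a limit $p_\infty$. Fix $Q$ with $p(Q)<p_\infty+\eta$, and choose $Q_i\to\infty$ with $p_i(Q_i)\to p_\infty$. Let $\psi_i'$ be the part of $\psi_i$ coming from large terminal nodes with size in $\mathcal F_\eta(Q_i)$. For large $i$, the remainder $\psi_i''$ has three parts.

- The terminal leaves give a vector with $\ell_1$-norm at most $K_1$ and supremum norm tending to zero. Its norm in $S^*$ is eventually at most $\eta$, because $\|\mathbf 1_n\|_*=o(n)$.
- The large nodes with size in $\mathcal F_\eta(Q)\setminus\mathcal F_\eta(Q_i)$ give a vector of norm at most $\eta$.
- For any other terminal node, $w_\nu\tau_\nu$ is a sum of at most $2Q$ successive functionals of norm at most $\eta$. This is clear at depth $k$. For a large node of size $m\notin\mathcal F_\eta(Q)$, collect its children in groups of $\lfloor m/Q\rfloor$, or take them singly if $m<Q$.

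Put $K=2QK_1$ and discard finitely many $i$. By convexity and Proposition 1(1),
$$\Big\|\sum b_i\psi_i''\Big\|_*\le3\eta\|D_Kb\|_*.$$

Since $\alpha=0$, there is $m_0$ with $f(R)<2^{m_0}$, where $R=K^{m_0}$. Divide the indices into consecutive groups of $R$, and let $\Psi_l$ be $(RK_1)^{-1}$ times the sum of the $\psi_i'$ in the $l$th group. This sequence satisfies the hypothesis of Proposition 16.

Let $b\ge0$. Proposition 2 gives $\|D_Rb\|_*\le f(R)\|b\|_*$, so $\|D_{K^{m+1}}b\|_*\le2\|D_{K^m}b\|_*$ for some $m<m_0$. Let $b'$ equal $b_l$ on the first $K^m$ indices of the $l$th group, and zero elsewhere. Then
$$\|b'\|_*\le CRK_1\Big\|\sum b_l\Psi_l\Big\|_*+6C\eta\|b'\|_*.$$
Hence $\|b\|_*\le\|b'\|_*\le2CRK_1\|\sum b_l\Psi_l\|_*$, contrary to Proposition 16. ∎

**Theorem 18.** *For every $\epsilon>0$ there is $f\in\mathcal G$ of index zero, with $f(2x)\le2^\epsilon f(x)$ for all $x$, such that none of the spaces $S_{p,r}(f)$ and $S_{p,r}(f)^*$, $1\le p<r\le\infty$, is minimal.*

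*Proof.* Take $f$ as above, and suppose that $X$ or $X^*$ is minimal. That space has a diffuse normalized block sequence, which we may take non-negative, equivalent to its basis. In the second case call it $(z_i^*)$. In the first call it $(z_i)$, and let $z_i^*\ge0$ norm $z_i$ on its support.

Write $z_i^*=y_i^{1-\theta}\psi_i^\theta$, with $\|y_i\|_{t'}=\|\psi_i\|_*=1$ and the same supports. The cardinality of $\{\psi_i>\delta\}$ is bounded in terms of $\delta$. So if $\delta_i\to0$ slowly, the restriction of the diffuse sequence to the sets $\{\psi_i>\delta_i\}$ tends to zero in norm. Delete these sets from $z_i^*$ and $\psi_i$, and pass to a subsequence. Then $(\psi_i)$ is diffuse, and
$$\|a\|_{X^*}\le C\Big\|\sum a_iz_i^*\Big\|_{X^*}$$
for some $C$. In the first case this follows by duality, since $\langle z_i,z_i^*\rangle\to1$, and in the second by perturbation.

Let $b\ge0$ with $\|b\|_*=1$, and let $x\ge0$ norm $b$. By (2.2), $a=(xb)^{1/p'}b^\theta$ has norm one in $X^*$. Factorization gives
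$$1\le C\Big\|\sum a_iz_i^*\Big\|_{X^*}\le C\Big\|\sum b_i\psi_i\Big\|_*^\theta.$$
Thus $(\psi_i)$ dominates the basis of $S^*$, contrary to Proposition 17. ∎

*Remark.* In particular the hypothesis of Theorem 6 cannot be weakened to $\limsup f(2x)/f(x)\le1+\epsilon$ for any $\epsilon>0$, even when $f$ has index zero and the space is super-reflexive.
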